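# Streaming capacity from one product and one remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the theorems of Badr, Patil, Khisti, Tan and Apostolopoulos on low-delay erasure codes. For their main result, the tradeoff between burst and isolated erasures, we use a new code. For each message polynomial $f$ it sends $gf$ and then $f \bmod h$, and it masks the remainders with a delayed copy of the source. The proof has two cases of one paragraph each and needs only the Vandermonde determinant. It gives the exact capacity, over every field with more elements than the delay. We also prove their capacity formula for unequal source and channel rates by a single count.

## 1. The theorems and their history

### The model

Time is divided into slots, and slots are grouped into *frames* of $M$ slots. A source vector $s[t]\in\mathbb F^k$ arrives at the start of frame $t\ge0$, where $\mathbb F$ is a finite field. Each slot carries a packet in $\mathbb F^n$, computed from the sources that have arrived so far. The rate is $R=k/(Mn)$.

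Fix $1\le N\le B<W$. A set of erased slots is *admissible* if, in every window of $W$ slots, the erasures either number at most $N$ or form one interval of length at most $B$. A code has *delay $T$* if, for every admissible set and every $t$, the packets received through frame $t+T$ determine $s[t]$. The capacity is the largest rate of such a code.

**Theorem A.** Let $M=1$, $T\ge B$ and $\tau=\min(T,W-1)$. Every code with delay $T$ satisfies
$$\frac{R}{1-R}\,B+N\le \tau+1. \tag{1}$$
Over every field with more than $\tau$ elements, equality is attained by an explicit linear time-invariant code with $k=\tau-N+1$ and $n=k+B$.

Inequality (1) is Theorem 1 of Badr et al. [1]. Their Theorem 2 says that some code makes the left side of (1) exceed $\tau$. Theorem A contains both.

**Theorem B.** Let $N=1$ and $W\ge M(T+1)$, and write $B=bM+B'$ with $0\le B'<M$. The capacity is
$$C=\begin{cases}1-\max\left\{\dfrac{b}{T+b},\ \dfrac{B}{M(T+b+1)}\right\},&T>b,\\[2mm] \min\{1/2,\ 1-B'/M\},&T=b\ge1,\\ 1-B/M,&T=b=0,\\ 0,&T<b.\end{cases}$$

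This is Theorem 3 of [1], since the first term attains the maximum exactly when $B'\le bM/(T+b)$. We list $T=b=0$ separately because the expressions $T/(T+b)$ and $b/(T+b)$ in [1] are undefined there.

### Previous proofs

Martinian and Sundberg [2] and Martinian and Trott [3] settled the case $M=N=1$.

The near-optimal codes of [1] layer a repetition code with two Strongly-MDS convolutional codes, whose existence is quoted from the literature. A second construction in [1] uses two interleaved families of MDS block codes, with source vectors of length $\tau(\tau-N+1)$.

Equality in (1) was first attained for all parameters, independently, in [4] and [5]. The general constructions that I know are as follows.

| Source | Method | Field size |
|---|---|---|
| Fong et al. [4] | Existence proof, with separate high-rate and low-rate arguments | order $\binom{\tau+1}{N}$ |
| Krishnan–Kumar [5] | Linearized polynomials and Cauchy matrices, with cases on $\tau \bmod B$ | exponential |
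| Dudzicz–Fong–Khisti [6] | MDS and Gabidulin codes, for $R\ge1/2$ | exponential |
| Krishnan–Shukla–Kumar [7] | Parity-check matrix completed by the Combinatorial Nullstellensatz | quadratic |
| Domanovitz–Fong–Khisti [8] | MDS generator matrix reduced to band form, with one corner replaced over an extension field | quadratic |
| Vajha et al. [9] | Recursively defined matrix, with four recovery properties checked by cases | quadratic |

Optimal codes over fields of linear size were known for restricted parameter ranges; see for example [7, 10]. For Theorem B, the only proof I know is the one in [1].

### What is new

The main contribution is the code and proof in Section 3. The proof treats all rates and all burst positions together. It uses no Strongly-MDS or rank-metric codes, no generic choice of coefficients, no extension field and no analysis of submatrices. The key observation is that any decoding failure produces an eigenvector of a fixed matrix, which we are free to choose.

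As a by-product, the field can have size at most $2\tau$ for all parameters, at the usual packet length $n=k+B$. To my knowledge this is new. The packet length matters here, because a code over $\mathbb F_{q^2}$ is trivially a code over $\mathbb F_q$ with packets twice as long. Our code couples neighbouring diagonals, so we make no claim about diagonal embeddings of a single block code.

For Theorem B we keep the packet layout of [1]. One count replaces the case analysis of its Section V-C and Appendix D, and the Strongly-MDS recovery lemma is no longer needed.

Several ideas are borrowed. Diagonal transmission, delayed repetition added to parities, and periodic erasure patterns come from [2, 3]. The patterns in our upper bounds are those of [1]. Our matrix $A$ takes over the role of the extension-field scalar in [5, 7, 8]. Rudow and Rashmi [11] used Cauchy coefficients in a related burst code for messages of variable size.

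## 2. Two elementary lemmas

Call a set of slots *light* if it has at most $N$ elements or lies within $B$ consecutive slots. Subsets of light sets are light.

If two source streams first differ in frame $t$, their *difference set* is the set of slots in frames $t,\dots,t+T$ where their encodings differ.

**Lemma 1.** If a code has delay $T$, then no difference set is light. The converse holds when $W\ge M(T+1)$.

*Proof.* A light set lies in an admissible set, namely itself or an interval of $B$ slots. If a difference set is erased, the two streams cannot be distinguished at the deadline of $s[t]$.

Conversely, suppose that two streams with different $s[t']$ give the same output through frame $t'+T$ under admissible erasures. They first differ in some frame $t\le t'$. Their difference set is then erased and lies in a window of at most $W$ slots, so it is light. ∎

Our encoders are linear and invariant under shifts by a frame, with $s[t]=0$ for $t<0$. For them it suffices to compare the zero stream with a stream that has $s[0]\ne0$.

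**Lemma 2.** Let $P$ be a periodic set of slots with density $\delta$. Suppose that $P$ is admissible, or that it meets every $T+1$ consecutive frames in a light set. Then every code with delay $T$, linear or not, has $R\le1-\delta$.

*Proof.* The packets outside $P$ in the first $L+T$ frames determine $s[0],\dots,s[L-1]$. In the first case this follows from the definition of delay. In the second it follows from Lemma 1, since no difference set lies inside $P$. Hence $kL\le(1-\delta)Mn(L+T)+O(1)$. Let $L\to\infty$. ∎

## 3. Proof of Theorem A

### The upper bound

Let $P$ alternate runs of $B$ erased slots with gaps of $\tau-N+1$ slots. An interval of $\tau+1$ slots that meets two runs contains a whole gap, so it has at most $N$ erasures. Any other such interval meets at most one run.

Thus $P$ satisfies the first hypothesis of Lemma 2 if $\tau=W-1$, and the second if $\tau=T$. We obtain $R\le(\tau-N+1)/(\tau-N+1+B)$, which is (1).

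### The code

Put $k=\tau-N+1$ and $d=B-N+1$, so that $k-d=\tau-B\ge0$. Let $|\mathbb F|>\tau$, let $\omega$ generate $\mathbb F^\times$, and set
$$g(z)=\prod_{j=1}^{N-1}(z-\omega^j),\qquad h(z)=\prod_{j=N}^{B}(z-\omega^j).$$
The polynomials $g$, $h$ and $gh$ have degrees $N-1$, $d$ and $B$, and nonzero constant terms. We use the classical BCH bound:

> **(V)** If $G\in\{g,h,gh\}$, then a nonzero multiple of $G$ of degree less than $\tau$ has more than $\deg G$ nonzero terms.

Indeed, suppose it had $w\le\deg G$ terms. It vanishes at $w$ consecutive powers of $\omega$, so its coefficients solve a $w\times w$ homogeneous Vandermonde system. The nodes are distinct members of $1,\omega,\dots,\omega^{\tau-1}$, so the coefficients all vanish.

If $d\ge2$, fix a $d\times d$ matrix $A$ with no eigenvalue in $\mathbb F$. For example, $z^d-z$ takes the value $0$ twice, so it omits some value $\gamma\in\mathbb F$, and the companion matrix of $z^d-z-\gamma$ works. If $d=1$, put $A=0$.

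Coordinates are numbered from $0$, and $[z^j]$ denotes the coefficient of $z^j$. For each integer $t$, read a polynomial along a diagonal of the source:
$$f_t(z)=\sum_{j=0}^{k-1}s_j[t+j]\,z^j,\qquad r_t=f_t \bmod h.$$
Starting at time $t$, send the $\tau$ coefficients of $gf_t$ and then the $d$ coefficients of $r_t$, one per slot. From the $d$ remainder symbols in packet $t$, subtract $Au[t-\tau]$, where $u[t]$ denotes the first $d$ coordinates of $s[t]$. Explicitly, packet $t$ is $(a[t],c[t])$, with
$$
\begin{aligned}
a_j[t]&=[z^j]\,(gf_{t-j}) &&(0\le j<\tau),\\
c_j[t]&=[z^j]\,r_{t-\tau-j}-(Au[t-\tau])_j &&(0\le j<d).
\end{aligned}\tag{2}
$$
Both lines involve only sources up to time $t$. The packet length is $\tau+d=k+B$, so the rate gives equality in (1).

### The code has delay $\tau$

We apply Lemma 1 with $\tau$ in place of $T$. This suffices because $W\ge\tau+1$ and $\tau\le T$.

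Let the source vanish before time $0$, with $s[0]=(v_0,\dots,v_{k-1})\ne0$. Let $E$ be the set of times in $[0,\tau]$ at which the packet is nonzero. Suppose for a contradiction that $E$ is light.

For $0\le i<k$ we can write $f_{-i}=z^i\sigma_i$, where $\sigma_i$ is a polynomial with $\sigma_i(0)=v_i$. Two facts can be read from (2).

* **(a)** The exponents occurring in $g\sigma_i$ lie in $E\cap[0,\tau-i)$. Indeed, $\deg g\sigma_i<\tau-i$, and its coefficient of $z^t$ is $a_{i+t}[t]$.
* **(b)** If $0\le j<i$ and $\tau-i+j\notin E$, then $[z^j]r_{-i}=0$. For $j\ge d$ this is trivial. For $j<d$ the coefficient equals $c_j[\tau-i+j]$, because $u[j-i]=0$.

Since $g(0)\ne0$ and some $v_i\ne0$, fact (a) gives $0\in E$. So either $E\subseteq[0,B)$ or $|E|\le N$.

**Claim.** In both cases $\tau\notin E$, and there is a $\lambda\in\mathbb F$, nonzero if $d=1$, such that
$$[z^i]\,r_{-i}=\lambda v_i\quad(0\le i<d),\qquad v_i=0\quad(d\le i<k).$$

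The claim finishes the proof. It gives $u[0]\ne0$, and by (2),
$$0=c[\tau]=\lambda u[0]-Au[0].$$
This contradicts the choice of $A$.

*Case 1: $E\subseteq[0,B)$.* Then $\tau\notin E$. Fix $i<k$ and put $e=\min(i,\tau-B)$. By (a), $\deg g\sigma_i<B$, so $\deg\sigma_i<d$. Hence $f_{-i}-r_{-i}$ is a multiple of $h$ of degree less than $\min(d+i,k)=d+e$. Among its $d+e$ coefficients, the $e$ coefficients of $z^{i-e},\dots,z^{i-1}$ are zero: they vanish in $f_{-i}=z^i\sigma_i$, and they vanish in $r_{-i}$ by (b), since $\tau-e\ge B$. At most $d$ terms remain, so (V) gives $r_{-i}=f_{-i}$. Thus $[z^i]r_{-i}=v_i$, and the left side is zero when $i\ge d$. The claim holds with $\lambda=1$.

*Case 2: $|E|\le N$.* Choose $l$ with $v_l\ne0$ and put $\sigma=\sigma_l/v_l$. By (a) and (V), $g\sigma$ has exactly $N$ terms and its set of exponents is $E$. In particular $\tau\notin E$. Since $N\le B$, (V) also shows that $gh\nmid g\sigma$, so $\rho=\sigma \bmod h$ is nonzero. For every $i$, the exponents of $g(\sigma_i-v_i\sigma)$ lie in $E\setminus\{0\}$, so $\sigma_i=v_i\sigma$ by (V). If $v_i\ne0$, then (a) gives $E\subseteq[0,\tau-i)$, and so $z^i\mid r_{-i}$ by (b). The quotient $r_{-i}/z^i$ has degree less than $d$ and is congruent to $v_i\sigma$ modulo $h$, since $h(0)\neq0$. Therefore
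$$r_{-i}=v_i\,z^i\rho .$$
This also holds when $v_i=0$, as both sides vanish. Since $\rho\ne0$ and $\deg r_{-i}<d$, it forces $v_i=0$ for $i\ge d$. The claim holds with $\lambda=\rho(0)$, which is nonzero if $d=1$ because $\rho$ is then constant. ∎

**Example.** Take $(N,B,\tau)=(2,3,4)$, $\mathbb F=\mathbb F_5$, $\omega=2$ and $A(u_0,u_1)=(2u_1,u_0)$. Then $g=z-2$ and $h=z^2+3z+2$, and (2) becomes
$$
\begin{aligned}
a[t]&=\bigl(-2s_0[t],\ \ s_0[t-1]-2s_1[t],\ \ s_1[t-1]-2s_2[t],\ \ s_2[t-1]\bigr),\\
c[t]&=\bigl(s_0[t-4]+3s_2[t-2]-2s_1[t-4],\ \ s_1[t-4]+2s_2[t-3]-s_0[t-4]\bigr).
\end{aligned}
$$
The rate is $1/2$. The example in [1] for the same parameters has rate $4/9$.

## 4. Proof of Theorem B

Here $N=1$, so a set is light exactly when it lies within $B$ consecutive slots.

### Upper bounds

For $T\ge1$, erase either the first $b$ of every $T+b$ frames, or the first $B$ slots of every $T+b+1$ frames. In both patterns the runs have length at most $B$ and are separated by at least $T$ whole frames. Lemma 2 gives
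$$R\le1-\frac b{T+b},\qquad R\le1-\frac B{M(T+b+1)}.$$
For any $T$, erasing just the first $B$ slots leaves $\max\{0,M(T+1)-B\}$ packets to determine $s[0]$. Hence $R\le\max\{0,T+1-B/M\}$. Together these bounds give $R\le C$ in every case.

### Codes for $T=b$

If $T=b=0$, use an $[M,M-B]$ Reed–Solomon code in each frame.

If $T=b\ge1$, take $n=2$ and $k=\min\{M,2(M-B')\}$. Send $s[t]$ in the first $k$ symbols of frame $t$ and again in the last $k$ symbols of frame $t+T$, with zeros elsewhere. The two copies of a symbol are $2M(T+1)-k\ge2B$ symbols apart, so no $B$ consecutive slots contain both. Lemma 1 applies.

### The code for $T>b$

Put
$$n=(T+b)(T+b+1),\qquad m=Mn,\qquad \ell=\max\Bigl\{\frac{bm}{T+b},\ \frac{Bn}{T+b+1}\Bigr\}.$$
Then $\ell$ is an integer and $C=1-\ell/m$. Since $T\ge b+1$ and $Bn<(b+1)m$, we have $2\ell\le m$.

Number the transmitted symbols $x_0,x_1,\dots$, with $x_i=0$ for $i<0$. Each frame has $m$ positions. Call its first $\ell$ positions the *head*, its last $\ell$ the *tail*, and the rest the *body*. The source vector fills the head and the body, so the rate is $C$.

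Let $D=(T+1)m-\ell$. Adding $D$ carries the head of frame $t$ onto the tail of frame $t+T$. Work over $\mathbb F_p$ for a prime $p\ge(T+1)m$. At each tail position $j$, send
$$x_j=x_{j-D}+\sum_{\substack{i\text{ in a body}\\0<j-i<p}}\frac{x_i}{j-i}. \tag{3}$$

We check the condition of Lemma 1. Let $s[0]\ne0$, and let $i_0$ be the position of the first nonzero symbol. It lies in the head or body of frame $0$. Suppose that the nonzero packets in frames $0,\dots,T$ form a light set. Then all nonzero symbols in these frames lie in
$$[i_0,\ i_0+Bn)\ \subseteq\ J:=[i_0,\ i_0+(T+b+1)\ell).$$

Let $U$, $V$ and $Q$ count the positions of $J$ that lie in the head of frame $0$, in bodies, and in tails, respectively. Since $0\le i_0<m$ and $(T+b+1)\ell\ge bm+\ell$, the interval $J$ contains the heads of frames $1,\dots,b$. Removing these $b\ell$ positions gives
$$U+V+Q\le(T+1)\ell .$$

Frames $0,\dots,T$ have $(T+1)\ell$ tail positions $j$. At most $Q$ of them satisfy $j\in J$, and at most $U$ satisfy $j-D\in J$. So at least $V$ satisfy neither. Each such $j$ has $x_j=x_{j-D}=0$, and lies to the right of $J$ because $j>i_0$. By (3), it is a zero of
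$$\sum_{i\in J,\ i\text{ in a body}}\frac{x_i}{z-i}.$$

All positions involved lie in $[0,(T+1)m)$, so they are distinct modulo $p$. This rational function has at least $V$ zeros and a numerator of degree less than $V$. It is therefore zero, and so are its residues $x_i$.

Thus every body symbol in frames $0,\dots,T$ vanishes. So $i_0$ lies in the head of frame $0$, and (3) gives $x_{i_0+D}=x_{i_0}\ne0$ in frame $T$. But $D\ge Tm>Bn$, so this position lies outside $[i_0,i_0+Bn)$, a contradiction. ∎

## References

1. A. Badr, P. Patil, A. Khisti, W.-T. Tan and J. Apostolopoulos, *Layered constructions for low-delay streaming codes*, arXiv:1308.3827; IEEE Trans. Inf. Theory, 2017. Numbering refers to the 2013 arXiv version.
2. E. Martinian and C.-E. W. Sundberg, *Burst erasure correction codes with low decoding delay*, IEEE Trans. Inf. Theory, 2004.
3. E. Martinian and M. Trott, *Delay-optimal burst erasure code construction*, Proc. ISIT, 2007.
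4. S. L. Fong, A. Khisti, B. Li, W.-T. Tan, X. Zhu and J. Apostolopoulos, *Optimal streaming codes for channels with burst and arbitrary erasures*, arXiv:1801.04241.
5. M. N. Krishnan and P. V. Kumar, *Rate-optimal streaming codes for channels with burst and isolated erasures*, arXiv:1801.05919.
6. D. Dudzicz, S. L. Fong and A. Khisti, *An explicit construction of optimal streaming codes for channels with burst and arbitrary erasures*, arXiv:1903.07434.
7. M. N. Krishnan, D. Shukla and P. V. Kumar, *Low field-size, rate-optimal streaming codes for channels with burst and random erasures*, arXiv:1903.06210.
8. E. Domanovitz, S. L. Fong and A. Khisti, *An explicit rate-optimal streaming code for channels with burst and arbitrary erasures*, arXiv:1904.06212.
9. M. Vajha, V. Ramkumar, M. N. Krishnan and P. V. Kumar, *Explicit rate-optimal streaming codes with smaller field size*, arXiv:2105.04432.
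10. V. Ramkumar, M. Vajha, M. N. Krishnan and P. V. Kumar, *Staggered diagonal embedding based linear field size streaming codes*, arXiv:2005.07113.
11. M. Rudow and K. V. Rashmi, *Online versus offline rate in streaming codes for variable-size messages*, arXiv:2006.03045.
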